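# Solitary states of arbitrary shape in large 3D oscillator networks with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solitary states of prescribed shape exist and are stable in the three-dimensional (3D) Kuramoto model with inertia, for $N^3$ identical oscillators with coupling radius $P$. The solitary oscillators may occupy any set whose share of each coupling ball is at most $c/\log^4(N/P)$. This holds for every phase lag in $(0,\pi/2)$, on the whole running side of the homoclinic curve of the driven pendulum. On the other side, all such oscillators are recaptured. The states survive perturbations of the initial conditions whose amplitude does not depend on $N$. They also survive persistent noise, for which a logarithmic restriction is unavoidable. We further construct localized 3D images in the infinite lattice, and show that without sufficient inertia the frequency jumps of solitary states and coherent cores vanish as $P$ grows.

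**In a solitary state, scattered oscillators run at their own frequency while the rest of the network stays locked. Simulations suggest that they can be arranged into any 3D picture. In a large network with short-range coupling this is far from clear, because each solitary oscillator disturbs a background whose restoring force vanishes at long wavelengths. We show that the phase lag supplies a nonlinear mechanism which holds the background together. It works even when the network size is exponential in a power of the coupling radius.**

Chimera states combine coherence and incoherence in networks of identical oscillators [1]. In 3D they include scroll waves [2], whose cores can be linked or knotted [3].

For the 3D model with inertia, Maistrenko, Sudakov and Osiv [4] reported scroll rings with coherent inner parts, solitary clouds, and images built from solitary oscillators. They stated that stable solitary patterns of any shape can be made, and that coherent inner parts do not occur without inertia. Further examples are given in [5], and the 2D case is studied in [6]. These results are numerical.

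Jaros et al. [7] traced solitary states to a homoclinic bifurcation of a pendulum equation, derived for global coupling, and gave numerical evidence that their number grows exponentially with the network size. Later analyses treat global coupling [8], the mean-field limit [9], a single oscillator against an infinite bus [10], and clusters on random graphs [11]. We know of no earlier proof for solitary sets of arbitrary shape on a lattice with $P\ll N$.

In this paper we consider the model of [4],

$$m\ddot\varphi_i+\epsilon\dot\varphi_i=\frac{\mu}{|B_P(i)|}\sum_{j\in B_P(i)}\sin(\varphi_j-\varphi_i-\alpha).\tag{1}$$

Here $i\in\mathbb Z^3$ is taken modulo $N$, and $B_P(i)$ is the lattice ball of radius $P\ge1$ about $i$. We assume $N>2P$, $\epsilon,\mu>0$ and $0<\alpha<\pi/2$.

For $m>0$, measure time in units of $\sqrt{m/\mu}$ and length in units of $P$. The sites then form $X=P^{-1}\mathbb Z^3$, and the coupling ball is $B=\{y\in X:|y|\le1\}$. Put $a=\epsilon/\sqrt{m\mu}$ and $\theta=\varphi+t\sin\alpha/a$. Allowing a bounded continuous noise $\xi$, we obtain

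$$\ddot\theta_x+a\dot\theta_x=\langle g(\delta_y\theta_x)\rangle+\xi_x(t),\qquad g(u)=\sin(u-\alpha)+\sin\alpha .\tag{2}$$

Here $\delta_y\theta_x=\theta_{x+y}-\theta_x$, and $\langle\cdot\rangle$ is the average over $y\in B$. Model (1) is the case $\xi=0$.

Phases are real numbers. Functions and sets on $X$ have period $M=N/P$ in each coordinate, and $M=\infty$ means bounded functions on the infinite lattice. We write $\|\cdot\|$ for the supremum norm, and set

$$\|D\theta\|=\max_{y\in B}\|\delta_y\theta\|,\qquad L=\log(2+M),\qquad \rho(S)=\max_x\frac{|S\cap(x+B)|}{|B|}.$$

The positive constants $c,C$ may change from line to line. They depend only on $\alpha$ and $a$, never on $P$, $N$ or $S$.

An oscillator in a synchronous environment obeys the pendulum equation

$$\ddot\chi+a\dot\chi+\sin(\chi+\alpha)=\sin\alpha .\tag{3}$$

We use its classical phase portrait on the cylinder [12]. It has a sink at $\chi=0$ and a saddle at $\chi=\pi-2\alpha$, and the saddle has a homoclinic loop at a critical damping $a_c(\alpha)>0$.

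- For $a<a_c$ there is an exponentially stable running periodic orbit $\Gamma$, with $\dot\chi>0$ and mean frequency $\nu>0$.
- For $a>a_c$ the only solutions with bounded velocity on the whole time axis are the two equilibria and the two unstable separatrices of the saddle. Both separatrices tend to the sink.

Our main result is the following.

**Theorem 1.** *Fix $\alpha$ and $a\ne a_c(\alpha)$. There are $\delta,c,C>0$ and, if $a<a_c$, a neighborhood $\mathcal N$ of $\Gamma$, all independent of $P$ and $N$, with the following property. Let $N<\infty$, let $S$ be any set of sites, and suppose that*

$$\rho(S)\le\eta,\qquad\|\xi\|\le\eta,\qquad 0<\eta\le c/L^4 .$$

*Let $|\theta_x(0)|,|\dot\theta_x(0)|\le\delta$ for $x\notin S$. Then:*

*(i) The oscillators outside $S$ stay locked, that is, their phase differences are bounded for all time. For $t\ge\eta^{-1/2}$ they satisfy $|\dot\theta_x|\le C\eta^{1/2}$, and coupled pairs differ in phase by at most $C\eta^{1/4}$.*

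*(ii) If $a<a_c$ and $(\theta_x(0),\dot\theta_x(0))\in\mathcal N$ for all $x\in S$, then every oscillator of $S$ stays solitary forever. For $x\in S$ and $x'\notin S$, all limit points of $(\theta_x-\theta_{x'})/t$ as $t\to\infty$ lie within $C\eta^{1/4}<\nu/2$ of $\nu$.*

*(iii) If $a>a_c$, then all phase differences in the network are bounded, whatever the initial states on $S$.*

*If only $\eta\le c$ is assumed, then for every $N\le\infty$ the estimates in (i) hold, and the oscillators in (ii) keep running, up to time $\exp(c\eta^{-1/4})$.*

Thus, for sparse sets on a nearly synchronous background, the solitary region is $a<a_c(\alpha)$, up to its boundary curve. Its location does not depend on the shape of $S$.

This region contains all parameters with $\sin\alpha>2a$. Indeed, the energy $\mathcal E=\dot\chi^2/2-\cos(\chi+\alpha)$ satisfies $\dot{\mathcal E}=\dot\chi(\sin\alpha-a\dot\chi)$. This is positive on the upper branch of a level slightly above $1$, so solutions above that branch run forever. Hence $a\le a_c$, and the inequality is strict because the condition is open. The two images in [4] have $2a<0.32$ and $\sin\alpha>0.34$, so their values of $\alpha$ and $a$ lie in the region.

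We first show that inertia is necessary for frequency jumps. Next we study perturbations of the synchronous background, and then prove Theorem 1. Finally, we construct 3D images.

The first result applies to every solution, including scroll waves. Its proof combines the order-preserving property of overdamped pendula [13] with a rotation number estimate analogous to the log-Hölder bound of Craig and Simon [14].

**Theorem 2.** *Let $0\le4m\mu\le\epsilon^2$. Let $i,j$ be sites with $0<\gamma<1$, where $\gamma=|B_P(i)\,\triangle\,B_P(j)|/|B_P(i)|$. In the original time units, every solution of (1) satisfies*

$$\limsup_{t\to\infty}\frac{|\varphi_i(t)-\varphi_j(t)|}{t}\le\frac{2\pi\mu}{\epsilon\log(1/\gamma)} .$$

*Proof.* Measure time in units of $\epsilon/\mu$ and put $\hat m=m\mu/\epsilon^2\le1/4$. Regard the phases in the coupling sum as given functions of time. Then $\varphi_i$ solves

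$$\hat m\ddot u+\dot u=h_i(t,u),\qquad |\partial_uh_i|\le1,\qquad |h_i-h_j|\le\gamma .$$

For $\hat m>0$, put $v=u+2\hat m\dot u$. The equation becomes

$$\dot u=\frac{v-u}{2\hat m},\qquad\dot v=2h_i(t,u)-\frac{v-u}{2\hat m}.$$

This system is cooperative because $\hat m\le1/4$, so it preserves the componentwise order. It also commutes with the shift by $(2\pi,2\pi)$. For $\hat m=0$ take $v=u$, and both properties still hold.

The variable $w=(u+v)/2$ satisfies $\dot w=h_i(t,u)$ and $\hat m\dot u+u=w$. Compare solutions driven by $h_i$ and $h_j$ with equal initial data. The difference of their $u$-components is bounded by the running maximum of the difference of their $w$-components. By Gronwall's inequality, both differences are at most $\gamma(e^t-1)$. During the time $T=\log(1/\gamma)$, the $u$- and $v$-components therefore differ by at most $3<2\pi$.

Suppose that $(u_i,v_i)\le(u_j,v_j)+2\pi n(1,1)$ at some moment, with $n$ an integer. Compare oscillator $i$ with the solution driven by $h_i$ that starts from the state of oscillator $j$. This gives the same inequality with $n+1$ throughout the next time interval of length $T$. Iterating, and then exchanging $i$ and $j$, proves the claim. ∎

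A unit shift of the ball changes two points on each of at most $(2P+1)^2$ lattice lines, while $|B|$ is of order $P^3$. So $\gamma=O(1/P)$ for adjacent sites, and their mean frequencies differ by $O(\mu/(\epsilon\log P))$. Without sufficient inertia, neither a solitary oscillator nor a coherent core bordering a locked background can keep a fixed frequency gap as $P\to\infty$. This is a rigorous form of the contrast observed in [4].

We now turn to perturbations of synchrony. Linear theory is not enough here, because the relaxation rate of the longest wave is of order $M^{-2}$. At $\alpha=0$ the desired conclusion is even false. Apply the constant forcing $+\eta$ to one half of the cube and $-\eta$ to the other, and sum (2) over one half. The internal coupling terms cancel, and the halves drift apart once $\eta>C/M$.

For $\alpha>0$, long waves obey a Kardar–Parisi–Zhang equation, which the Cole–Hopf substitution makes linear. This reduction and its favorable effect on entrainment are known for models without inertia [15]. We need it with inertia, for arbitrary time-dependent forcing, and with errors controlled for all time. Three lemmas provide this.

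Let $Gh(x)=\langle h(x+y)\rangle$ and $\mathcal L=\cos\alpha\,(I-G)$. Let $K(t)$ solve $\ddot K+a\dot K+\mathcal LK=0$ with $K(0)=0$ and $\dot K(0)=I$. The solution of $\ddot v+a\dot v+\mathcal Lv=h$ is

$$v(t)=(\dot K+aK)(t)\,v(0)+K(t)\dot v(0)+\int_0^tK(t-t')h(t')\,dt'.\tag{4}$$

Convolution on $X$ is normalized by $E*h(x)=P^{-3}\sum_{x'}E(x-x')h(x')$.

**Lemma 1.** *Put $s=1+t$. Each of $K(t)$ and $\dot K(t)$ has the form $b_0(t)I+b_1(t)G+E(t,\cdot)*$, where $|b_0|+|b_1|\le Ce^{-ct}$ and*

$$|E(t,x)|+\sqrt s\,|\delta_yE(t,x)|\le Cs^{-3/2}(1+|x|/\sqrt s)^{-6}\qquad(y\in B).\tag{5}$$

*In particular,*

$$\|Kh\|+\|\dot Kh\|\le C\|h\|,\qquad\|DKh\|+\|D\dot Kh\|\le Cs^{-1/2}\|h\|.\tag{6}$$

*Proof.* The symbol of $G$ is $\hat G(p)=\langle\cos p\cdot y\rangle$, periodic with cell $Q=[-\pi P,\pi P]^3$. Its partial derivatives of all orders are bounded by $1$, and $|\nabla\hat G|\le|p|$. By Plancherel's formula, the square of the $L^2(Q)$ norm of $\hat G$, and of each partial derivative, is at most $(2\pi P)^3/|B|\le C$. Moreover,

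$$1-\hat G(p)\ge c\min(1,|p|^2)\qquad(p\in Q).\tag{7}$$

To see this, assume that $|p_1|\ge|p|/\sqrt3$, and split $B$ into segments parallel to the first axis. Those with $y_2^2+y_3^2\le1/4$ contain a fixed fraction of $B$. Each has $2n+1$ points with $n\ge\max(1,P/4)$. The average of $e^{ip\cdot y}$ over such a segment is, in modulus, a normalized Dirichlet kernel. It is at most $1-c\min(1,n^2p_1^2/P^2)$, which gives (7).

For $z\in[-1,1]$, let $F_t(z)$ solve $\ddot F+a\dot F+\cos\alpha\,(1-z)F=0$ with $F_0=0$ and $\dot F_0=1$. Then $K(t)=F_t(G)$. The characteristic roots give $|F|+|\dot F|\le Ce^{-c(1-z)t}$. Differentiating the equation shows that $\partial_z^nF$ is $n!\cos^n\alpha$ times the convolution in time of $n+1$ copies of $F$. Hence

$$|\partial_z^nF|+|\partial_z^n\dot F|\le C_ns^ne^{-c(1-z)t}.$$

Write $F$, or $\dot F$, as $b_0+b_1z+z^2J_t(z)$ by expanding at $z=0$. Then $b_0$ and $b_1$ decay exponentially. After decreasing $c$, we have $|\partial_z^nJ_t|\le C_ns^ne^{-c(1-z)t}$. For $z\ge1/2$ this follows by dividing by $z^2$, and for $z\le1/2$ from the integral form of the remainder.

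The symbol of $E$ is $\hat E=\hat G^2J_t(\hat G)$. For $|p|\le1$, the chain rule, (7) and $|\nabla\hat G|\le|p|$ give

$$|\nabla^n\hat E|\le Cs^{n/2}e^{-c|p|^2s}\qquad(n\le6).$$

For $|p|\ge1$, each term of $\nabla^n\hat E$ is bounded by $Ce^{-cs}$ times a product of two derivatives of $\hat G$, possibly of order zero. Such a product has bounded integral over $Q$. Thus $\int_Q|\nabla^n\hat E|\le Cs^{(n-3)/2}$.

Multiplying $\hat E$ by $e^{ip\cdot y}-1$ improves this bound by $s^{-1/2}$, since that factor is at most $\min(2,|p|)$ and has bounded derivatives. Fourier inversion and integration by parts give (5). Summing over $x$ gives (6). ∎

By the symmetry of $B$, we have $\langle y_iy_j\rangle=\sigma\delta_{ij}$, and (7) shows that $c\le\sigma\le1$. Put

$$\kappa=\frac{\sigma\cos\alpha}{2a},\qquad\beta=\tan\alpha,\qquad\mathcal HU=\kappa(\Delta U+\beta|\nabla U|^2).$$

The flow of $\dot U=\mathcal HU$ on $\mathbb R^3$ is

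$$\Phi_tU=\beta^{-1}\log\big(e^{t\kappa\Delta}e^{\beta U}\big).$$

**Lemma 2.** *Let $U,V$ be bounded smooth functions, $k>0$ and $\tau=k^{-2}$. There is a constant $A\ge2$, depending only on $\alpha$ and $a$, for which the following hold.*

*(a) $\|\Phi_tU-\Phi_tV\|\le\|U-V\|$ and $\|\nabla\Phi_tU\|\le\|\nabla U\|$.*

*(b) The function $\Phi_tU+|x|^2/(4\beta\kappa t)$ is convex.*

*(c) If $\|\nabla U\|\le k$, then $\|\nabla^n\Phi_\tau U\|\le(A-1)k^n$ for $n=2,3,4$.*

*(d) If $\|\nabla^nU\|\le Ak^n$ for $1\le n\le4$, then $\|\nabla^n\Phi_tU\|\le Ck^n$ for these $n$ and all $t\ge0$.*

*(e) If $\|U\|\le1$, then $\|\nabla^n\Phi_\tau U\|\le C\|U\|k^n$ for $1\le n\le4$.*

*Proof.* The flow preserves order, and commutes with translations and with adding constants. This gives (a). The product $e^{|x|^2/4\kappa t}\,e^{t\kappa\Delta}e^{\beta U}$ is the Laplace transform of a positive measure. It is therefore log-convex, which gives (b).

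For the remaining claims, rescale to $k=1$ and put $W=e^{t\kappa\Delta}e^{\beta U}$. The derivatives of $\log W$ are polynomials without constant term in the ratios $\nabla^nW/W$, so it suffices to bound these ratios. For (c), differentiate the Gaussian kernel and use $|U(x+h)-U(x)|\le|h|$. For (d), the inequality $|\nabla^ne^{\beta U}|\le Ce^{\beta U}$ is preserved by convolution with a positive kernel. For (e), differentiate the kernel after subtracting $1$ from $e^{\beta U}$. ∎

Let $\psi$ solve (2) with a forcing $f$ in place of $\xi$. Call a bounded smooth $M$-periodic function $U$ a *$k$-profile* of $\psi$ at time $t$ if

$$\|\nabla U\|\le k,\qquad\|\nabla^nU\|\le Ak^n\quad(n=2,3,4),$$

$$\|\psi(t)-U\|\le k^2,\qquad\|\dot\psi(t)-\mathcal HU\|\le k^2 .$$

The last two norms are taken over $X$. The next lemma approximates $\psi$ for a finite time and then restarts the approximation, in the manner used for modulation equations [16].

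**Lemma 3.** *Let $k$ be sufficiently small, $\tau=k^{-2}$ and $\|f\|\le k^4$. If $U$ is a $k$-profile at time $t_0$, then $\|D\psi\|\le2k$ and $\|\dot\psi\|\le Ck^2$ on $[t_0,t_0+\tau]$. There is also a smooth $M$-periodic function $w$, with $\|\nabla^nw\|\le Ck^{n+2}$ for $0\le n\le4$, such that $\tilde U=\Phi_\tau U+w$ satisfies*

$$\|\psi(t_0+\tau)-\tilde U\|\le k^2/4,\qquad\|\dot\psi(t_0+\tau)-\mathcal H\tilde U\|\le k^2/4 .$$

*Proof.* Take $t_0=0$ and write $U(t)=\Phi_tU$. By Lemma 2(d), $\nabla^nU(t)=O(k^n)$ for $1\le n\le4$. Consequently $\dot U=O(k^2)$ and $\ddot U=O(k^4)$. Terms odd in $y$ average to zero, so Taylor's formula gives

$$\langle\delta_yU\rangle=\tfrac\sigma2\Delta U+O(k^4),\qquad\langle(\delta_yU)^2\rangle=\sigma|\nabla U|^2+O(k^4),\qquad\langle(\delta_yU)^3\rangle=O(k^4).$$

Since $g(u)=u\cos\alpha+\frac12u^2\sin\alpha-\frac16u^3\cos\alpha+O(u^4)$, the residual satisfies

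$$R=\ddot U+a\dot U-\langle g(\delta_yU)\rangle=O(k^4).$$

Put $q(u)=g(u)-u\cos\alpha$, so that $|q'(u)|\le|u|$. The error $v=\psi-U$ solves

$$\ddot v+a\dot v+\mathcal Lv=h,\qquad h=\langle q(\delta_y\psi)-q(\delta_yU)\rangle+f-R .$$

Let $d(t)=\|Dv(t)\|$. As long as $d\le k$, we have $\|h\|\le2kd+Ck^4$. For $t\le\tau$, formulas (4) and (6) and the inequality $k^2(1+t)\le2$ then give

$$d(t)\le Ck^2(1+t)^{-1/2}+Ck\int_0^t(1+t-t')^{-1/2}d(t')\,dt'.$$

Splitting the integral at $t/2$ shows that, for every $b>0$,

$$k\,(1+t)^{1/2}\int_0^t\frac{e^{-bk^2(t-t')}\,dt'}{(1+t-t')^{1/2}(1+t')^{1/2}}\le2\sqrt{2\pi/b}\,.$$

For a large constant $b$, the integral term can therefore be absorbed in the supremum of $e^{-bk^2t}(1+t)^{1/2}d(t)$. We obtain $d(t)\le Ck^2(1+t)^{-1/2}$. For small $k$ this is less than $k$, so by continuity the estimate holds on all of $[0,\tau]$.

Formula (4) now gives $\|v\|\le Ck^2$. Also $\|\ddot v+a\dot v\|\le Ck^2(1+t)^{-1/2}$, and integrating this scalar equation gives $\|\dot v\|\le Ck^2(1+t)^{-1/2}$. This proves the first claims, together with

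$$\|Dv(\tau)\|+\|\dot v(\tau)\|\le Ck^3 .$$

Extend $v(\tau)$ to $\mathbb R^3$ as a constant on each lattice cell. Convolve it with a fixed smooth probability density, rescaled to have support of radius $\lambda/k$, and call the result $w$. Then $\|\nabla^nw\|\le C_\lambda k^{n+2}$.

Any two sites $x,x'$ are joined by at most $C(1+|x-x'|)$ steps from $B$. For $k\le\lambda$, it follows that

$$\|v(\tau)-w\|\le C(\lambda/k)\,k^3=C\lambda k^2,$$

with $C$ independent of $\lambda$. Fix $\lambda$ so that this is at most $k^2/4$. Finally, $\mathcal H\tilde U-\mathcal H\Phi_\tau U=O(k^4)$. Hence $\dot\psi(\tau)-\mathcal H\tilde U=O(k^3)$, which is at most $k^2/4$ for small $k$. ∎

It remains to show that infinitely many corrections $w$ cannot build up a large slope. We compare successive doublings of the time scale. This idea comes from the logarithmic bound of Khanin, Khmelev and Sobolevskii for the velocities of Lagrangian minimizers in a bounded potential [17].

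**Theorem 3.** *Let $k_0$ be sufficiently small, $0<k\le k_0$ and $T\le\infty$. Suppose that*

$$\|f\|\le k^4,\qquad\|\psi(0)\|,\|\dot\psi(0)\|\le k_0^2/4,\qquad k\log\big(2+\min(M,T)\big)\le c .$$

*Then $\|D\psi\|\le2k_0$ on $[0,T)$. On $[k^{-2},T)$ we have $\|D\psi\|\le2k$ and $\|\dot\psi\|\le Ck^2$.*

*Proof.* We first pass from the scale $k_0$ to the scale $k$. Choose $k'\in(k_0/2,k_0]$ of the form $2^nk$ with $n\ge0$ an integer. The function $U=0$ is a $k'$-profile at time $0$. Apply Lemma 3 successively with $k',k'/2,\dots,2k$.

This is possible for the following reason. The corrections form a geometric series, so by Lemma 2(a) all the profiles satisfy $\|U\|\le Ck_0^2$. After a step with parameter $k''$, Lemma 2(e) gives

$$\|\nabla^n\tilde U\|\le Ck_0^2(k'')^n\le\tfrac14(k''/2)^n\qquad(1\le n\le4).$$

So $\tilde U$ is a $(k''/2)$-profile. At some time $t_0\le k^{-2}$ we reach a $k$-profile $U_0$ with $\|\nabla U_0\|\le k/4$. Until then $\|D\psi\|\le2k_0$.

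From now on keep $k$ fixed and put $\tau=k^{-2}$. Suppose that $U_0,\dots,U_{j-1}$ are $k$-profiles at the times $t_0,\dots,t_0+(j-1)\tau$, with $U_{i+1}=\Phi_\tau U_i+w_i$ given by Lemma 3. We show that $U_j$ is a $k$-profile whenever $j\tau\le T$.

For integers $1\le s\le j$, set

$$Z_s=\Phi_{s\tau}U_{j-s}.$$

By Lemma 2(a), $\|Z_s-Z_{s'}\|\le C|s-s'|k^2$. By Lemma 2(b), for all $x,h\in\mathbb R^3$,

$$\nabla Z_s(x)\cdot h\le Z_s(x+h)-Z_s(x)+Ck^2|h|^2/s.\tag{8}$$

Put $s'=\min(2s,j)$, and take $h$ of length $s$ in the direction of $\nabla Z_s(x)$. Replacing $Z_s$ by $Z_{s'}$ on the right side of (8) costs at most $Csk^2$. Dividing by $s$ yields

$$\|\nabla Z_s\|\le\|\nabla Z_{s'}\|+Ck^2.\tag{9}$$

Start from $s=1$ and iterate (9) until $s=j$ or $s\ge M$. In the first case, $\|\nabla Z_j\|\le\|\nabla U_0\|\le k/4$. In the second case, take $h=\pm Me_i$ in (8). Periodicity then gives $\|\nabla Z_s\|\le Ck^2M/s\le Ck^2$. In both cases,

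$$\|\nabla Z_1\|\le k/4+Ck^2\log\big(2+\min(M,j)\big)\le k/2 ,$$

because $j\le T$.

Now $U_j=Z_1+w_{j-1}$, so $\|\nabla U_j\|\le k/2+Ck^3\le k$. Lemma 2(c) gives $\|\nabla^nU_j\|\le(A-1)k^n+Ck^{n+2}\le Ak^n$ for $n=2,3,4$. Lemma 3 supplies the other two conditions of a $k$-profile. This completes the induction, and Lemma 3 gives the stated bounds on each time interval. ∎

Synchrony therefore withstands every noise of amplitude $c/L^4$. The dependence on $L$ cannot be removed.

**Theorem 4.** *For all sufficiently large finite $M$ there is a noise with $\|\xi\|\le C/L$ that takes the exactly synchronous state to a state in which two coupled oscillators differ in phase by $\pi+O(1/L)$.*

*Proof.* Put $T+1=M/26$, and let $y^*=(\lfloor P\rfloor/P,0,0)\in B$. Solve

$$\ddot p+a\dot p=\frac{\gamma}{T+1-t},\qquad\ddot u+a\dot u=\langle g(p\,y_1)\rangle$$

with zero initial data. Then $p(T)\ge(\gamma/a)(\log(T+1)-1/a)$. We can thus choose $0<\gamma\le C/L$ so that $p(T)y_1^*=\pi$. The nonperiodic function $\Psi=p(t)x_1+u(t)$ solves (2) with the forcing $F=\gamma x_1/(T+1-t)$.

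For $t\le T$, choose a continuous $\xi$ on the period cell $|x_1|\le M/2$ with $|\xi|\le12\gamma$. Let it equal $F$ for $|x_1|\le12(T+1-t)$ and vanish for $|x_1|\ge13(T+1-t)$. Extend it periodically. Wherever $\xi\ne F$, we have $|x_1|\ge12(T+1-t)$ and $|\xi-F|\le2\gamma|x_1|$.

Let $\theta$ be the solution with this noise and zero data. Put $v=\theta-\Psi$ and $Y(t)=\sup_xe^{-|x_1|}(|v_x|+|\dot v_x|)$. Since $|g'|\le1$,

$$Y(t)\le\int_0^t\Big(4Y(t')+2\gamma e^{-6(T+1-t')}\Big)dt'.$$

Gronwall's inequality gives $Y(T)\le\gamma$. Hence $\theta_{y^*}(T)-\theta_0(T)=\pi+O(\gamma)$. ∎

We can now place solitary oscillators on this background.

*Proof of Theorem 1.* Attach to each site an auxiliary oscillator $\psi_x$, driven by the true phases:

$$\ddot\psi_x+a\dot\psi_x=\langle g(\theta_{x+y}-\psi_x)\rangle+\xi_x .$$

Give it the initial data of $\theta_x$ if $x\notin S$, and zero data if $x\in S$. By uniqueness, $\psi_x=\theta_x$ outside $S$. Therefore $\psi$ solves (2) on the whole lattice, with the forcing

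$$f_x=\xi_x+\langle g(\theta_{x+y}-\psi_x)-g(\psi_{x+y}-\psi_x)\rangle.\tag{10}$$

Only neighbors in $S$ contribute to the average, so $\|f\|\le3\eta$. Apply Theorem 3 with $k=(3\eta)^{1/4}$, $\delta=k_0^2/4$ and $T=\infty$. Since the lattice is connected, all differences $\psi_x-\psi_{x'}$ are bounded in time. This proves (i).

For $x\in S$ put $\chi=\theta_x-\psi_x$. The noise cancels, and

$$\ddot\chi+a\dot\chi=\langle g(\theta_{x+y}-\psi_x-\chi)-g(\theta_{x+y}-\psi_x)\rangle=g(-\chi)+r(t).$$

A neighbor outside $S$ contributes at most $2\|D\psi\|$ to $r$, and a neighbor in $S$ at most $4$. So $\chi$ solves (3) with an added perturbation $r$, where

$$|r|\le2\|D\psi\|+4\rho(S).\tag{11}$$

This is at most $Ck_0$ at all times, and at most $Ck$ for $t\ge k^{-2}$.

Suppose that $a<a_c$. Since $\Gamma$ is exponentially stable, it has a small tubular neighborhood $\mathcal N$ on whose boundary the vector field points strictly inward, and on which $\dot\chi\ge c$. This neighborhood remains forward invariant for all sufficiently small $r$. We fix $k_0$ accordingly.

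On $\mathcal N$ there is a smooth asymptotic phase $\Theta(\chi,\dot\chi)$, with $\Theta-\chi$ bounded and $\dot\Theta=\nu$ along (3). Along the perturbed solution, $\dot\Theta=\nu+O(|r|)$. Thus all limit points of $\chi/t$ lie within $Ck$ of $\nu$. Together with (i), this proves (ii).

Suppose that $a>a_c$. We claim that for all sufficiently small $\|r\|$, every solution $\chi$ is bounded, whatever its initial data. Otherwise there are unbounded solutions $\chi_n$ with $\|r_n\|\le1/n$. Each of them eventually satisfies $|\dot\chi_n|\le4/a$, and meets $2\pi\mathbb Z$ at arbitrarily late times. Choose $t_n\ge n$ such that $\chi_n(t_n)\in2\pi\mathbb Z$ and the velocity bound holds on $[t_n-n,\infty)$.

A subsequence of $\chi_n(t_n+\cdot)-\chi_n(t_n)$ converges locally in $C^1$ to a solution of (3) on the whole time axis. This solution has bounded velocity and $\chi(0)=0$. It is not the saddle, so it tends to the sink. A small disk about the sink, bounded by a level curve of a quadratic Lyapunov function, is forward invariant for small $r$. For large $n$ in the subsequence, $\chi_n$ enters this disk and is therefore bounded. This contradiction proves the claim. With $k_0$ fixed accordingly, (iii) follows.

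For the last assertion, use Theorem 3 with $T=\exp(c\eta^{-1/4})$. ∎

Finally, we apply these results to 3D images. A thin object can be drawn directly if it satisfies the density bound. An arbitrary object can be drawn on a coarser grid.

**Corollary.** *Let $a<a_c(\alpha)$ and $N<\infty$, and suppose that $P\ge\ell=\lceil CL^{4/3}\rceil$. Every subset of the grid $\{0,\ell,\dots,(\lfloor N/\ell\rfloor-1)\ell\}^3$ is exactly the set of solitary oscillators of (1) for an open set of initial conditions. Hence at least $\exp(cN^3/L^4)$ stable solitary patterns coexist.*

*Proof.* A coupling ball contains at most $(2P/\ell+1)^3$ grid points. Every subset of the grid therefore has $\rho\le C\ell^{-3}$, and Theorem 1(ii) applies. There are $2^{\lfloor N/\ell\rfloor^3}$ subsets, and their frequency patterns are different. ∎

A coupling radius of order $(\log N)^{4/3}$ is thus enough.

For localized images, three dimensions allow us to remove the size restriction altogether. Define the Newtonian potential of $S\subset X$ by

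$$\mathcal W(S)=\sup_{x\in X}P^{-3}\sum_{x'\in S}(1+|x-x'|)^{-1}.$$

The proof below uses a potential inequality of the kind developed for multidimensional Riccati equations in [18].

**Theorem 5.** *Let $a<a_c(\alpha)$, $N=\infty$ and $\xi=0$. There is $\delta>0$, independent of $P$, with the following property. Suppose that $\mathcal W(S)\le\delta$, that the oscillators of $S$ start in $\mathcal N$, and that the others satisfy $|\theta_x(0)|,|\dot\theta_x(0)|\le\delta(1+|x|)^{-3}$. Then the oscillators of $S$ are solitary for all time. All the others stay locked, and have exactly the mean frequency of the synchronous state.*

*Proof.* Put

$$\Lambda(x)=(1+|x|)^{-2},\qquad u=\mathbf 1_S+\delta(1+|x|)^{-3},\qquad V=\Lambda*u .$$

Comparison with integrals on $\mathbb R^3$ gives $\Lambda*\Lambda\le C(1+|x|)^{-1}$. Hence $\|V\|+\|\Lambda*V\|\le C\delta$.

The triangle inequality gives

$$\Lambda(x-z)\Lambda(z-x')\le4\Lambda(x-x')\big(\Lambda(x-z)+\Lambda(z-x')\big).$$

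Multiplying by $u(x')V(z)$ and summing over $x'$ and $z$, we obtain

$$\Lambda*V^2\le8\|\Lambda*V\|\,V\le C\delta V.\tag{12}$$

By (5), both $\sup_t|\delta_yE|$ and $\int_0^\infty|\delta_yE|\,dt$ are at most $C\Lambda$. Therefore, if the initial data and the source in (4) are bounded in modulus by $H(x)$, then

$$|\delta_yv(x,t)|\le C\Big(\max_{|x'-x|\le2}H(x')+\Lambda*H(x)\Big).$$

The kernel $\Lambda$ changes by at most a constant factor under bounded shifts. So the right side is at most $CV$ for $H=G\mathbf 1_S$ and for $H=\delta(1+|x|)^{-3}$. By (12), it is at most $C\delta V$ for $H=V^2$.

Define $\psi$ as in the proof of Theorem 1. It solves

$$\ddot\psi+a\dot\psi+\mathcal L\psi=\langle q(\delta_y\psi)\rangle+f,$$

where $|q(z)|\le z^2/2$ and, by (10), $|f|\le2G\mathbf 1_S$. Regard $f$ as given, and construct $\psi$ by Picard iteration in (4), starting from zero. The iterates converge uniformly on bounded time intervals because $q$ is globally Lipschitz.

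If one iterate satisfies $|\delta_y\psi|\le C_1V$ for all $y\in B$ and $t\ge0$, then the next satisfies $|\delta_y\psi|\le(C_0+C\delta C_1^2)V$. Choose $C_1=2C_0$ and $\delta$ small. The bound $|\delta_y\psi|\le C_1V$ then passes to the limit.

In particular, $\|D\psi\|+\rho(S)\le C\delta$. By (11), every oscillator of $S$ keeps running relative to $\psi$, as in the proof of Theorem 1(ii).

The equation for $\psi$ also gives $|\dot\psi_x|\le CV(x)$. We have $\inf V=0$, because $\Lambda*V$ is bounded while $\Lambda$ is not summable. All differences $\psi_x-\psi_{x'}$ are bounded in time, so $\psi_x(t)/t\to0$ at every site. ∎

Dilate a finite image with $n$ points so that its points are at least $\ell$ lattice units apart. Its potential is then at most $P^{-3}(1+2nP/\ell)$. So one fixed coupling radius, with $P^3\ge2/\delta$, supports every finite image forever in the infinite network, after a suitable dilation.

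The results have several limitations.

- Stability means that the frequency pattern persists for an open set of initial conditions. We do not claim convergence to a periodic orbit.
- The constants are not evaluated, so the particular values of $N$ and $P$ simulated in [4] are not certified.
- The background in Theorems 1 and 5 has no phase singularities. We do not prove the existence of scroll rings, for which Theorem 2 gives only a necessary condition.
- The largest noise amplitude that synchrony always withstands lies between $c/L^4$ and $C/L$. Its exact order remains open, as does the need for a logarithm in Theorem 1 when there is no noise.

Information storage was proposed in [4] as a use of solitary states. The results above make this proposal quantitative. A network of $N^3$ identical oscillators with only a polylogarithmic number of connections per oscillator can hold at least $cN^3/L^4$ bits for unlimited time, under any noise of amplitude up to $c/L^4$. Each bit is read from the mean frequency of a single oscillator.

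**Data availability.** This work is analytical. No simulations were performed and no data were generated.
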